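\documentclass[a4paper,12pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\claw}{\stackrel{{\rm law}}{\longrightarrow}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\large\bf Functional limit theorems for diffusions on fractals\\ determined by their currents}
\end{center}
\begin{center}
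Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Non-reversible diffusions on the Sierpi\'nski gasket and on other finitely ramified fractals are studied through their stationary currents. It is shown that a uniformly elliptic diffusion whose scaling order differs from the Brownian one is determined by its current and its invariant measure. The currents which occur are characterized, and their convergence is shown to be equivalent to convergence in law of approximating Markov chains. As an application, scaling limits are obtained for random walks in self-similar incompressible flows on the gasket. These limits do not depend on the conductances, and they realize every walk dimension strictly between $\log 3/\log 2$ and $\log 5/\log 2$.
\end{abstract}

\section{Introduction}

In \cite{Yano}, Yano showed that a process pieced together from excursions depends continuously on its It\^o measure \cite{Ito}; see also Lambert--Simatos \cite{LS}. He deduced homogenization theorems for self-similar Markov processes with a non-reversible perturbation at one point, the Brownian motion on the Sierpi\'nski gasket \cite{BP} being one of his examples. Under scaling the perturbation vanishes or dominates. In both cases the motion away from the point is unchanged, and this is what allows the limiting excursion measure to be written down.

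We consider here non-reversible perturbations which act at all vertices of the fractal and which dominate. Then nothing of the Brownian motion survives, and the limiting excursion measures are not known in advance. Which data determine the limit? On the line they are scale and speed (Stone \cite{Stone}), and for reversible processes on low-dimensional fractals they are resistance and speed (Kigami \cite{Kig}, Croydon \cite{Cro}). Our general limit theorem (Theorem \ref{glt}) says that in the dominant non-reversible case, once the invariant measures converge,
\begin{align}
J^n \to J \quad \text{if and only if} \quad X_n \claw X ,
\label{eq: main}
\end{align}
where $J^n$ and $J$ are the stationary currents. On the gasket the current consists of one number for each vertex, the net rate at which the path passes through that vertex. The symmetric parts of the jump rates are subject to upper and lower bounds only, and need not converge in any sense.

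Behind \eqref{eq: main} lies a classification (Theorem \ref{class}), which on the gasket reads as follows (Corollary \ref{walkdim}). Consider a diffusion which preserves the Hausdorff measure, whose embedded walks are uniformly elliptic, and which needs a mean time of order $r^{\beta}$ to move a distance $r$. Then
\begin{align*}
\frac{\log 3}{\log 2} < \beta \le \frac{\log 5}{\log 2} ,
\end{align*}
all these values occur, and, {\em unless $\beta$ is the Brownian value $\log 5/\log 2$, the diffusion is determined by its current}. We also describe exactly which currents occur. By contrast, for a uniformly elliptic operator $\nabla\cdot a\nabla + b\cdot\nabla$ with $\nabla\cdot b=0$, the current $b$ says nothing about $a$.

We apply \eqref{eq: main} to a random walk $Y$ on the infinite gasket graph which is driven around each hole of side $2^k$ with a strength of order $\lambda^{-k}$, where $1<\lambda<5/3$. The directions of rotation may be random, and the conductances are arbitrary between two positive constants. We prove that
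\begin{align*}
2^{-n}\, Y\big((3\lambda)^n t\big)
\end{align*}
converges in law, and that the limit does not depend on the conductances (Theorem \ref{hom} and Corollary \ref{eddies}).

Some comments on related work are in order. Homogenization of reversible walks on nested fractals was studied by Kumagai--Kusuoka \cite{KK} and Croydon--Hambly--Kumagai \cite{CHK}, and Dirichlet forms on the gasket were parametrized by Meyers--Strichartz--Teplyaev \cite{MST}. Particular non-symmetric diffusions on the gasket, with strong homogeneity properties, were treated by Kumagai \cite{Kum} and Heck \cite{Heck}. Hinz--Meinert \cite{HM} and H.~Ito \cite{HIto} proved approximation theorems for first order perturbations of a resistance form. There the drift is controlled by a symmetric form given in advance, whereas here no such form is present in the limit. In $\bR^d$, diffusion in multiscale incompressible flows has been studied by, among others, Owhadi \cite{Ow} and Armstrong--Bou-Rabee--Kuusi \cite{ABK}. The latter prove power-law superdiffusion in a perturbative regime. Corollary \ref{eddies} concerns an analogue of this problem on the gasket, and gives a functional limit theorem without any smallness assumption. The independence of a limit from its regularization is often discussed under the name of spontaneous stochasticity; see \cite{MM}.

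Our proof draws on three earlier ideas. Sabot \cite{Sab} used the holomorphic extension of the renormalization map of symmetric networks to a Siegel half-space. Vigu\'e \cite{Vig} joined fixed points of holomorphic maps by complex geodesics. Barlow--Bass--Kumagai--Teplyaev \cite{BBKT} proved uniqueness of Brownian motion on carpets by extrapolating beyond two given Dirichlet forms. We join two non-reversible networks with the same current by a holomorphic disc. We then show that the networks along its real diameter become Markovian and uniformly bounded after coarse graining, and that this excludes equality in the Schwarz lemma.

Section \ref{sec: glt} states the classification and the general limit theorem, and Section \ref{sec: hom} states the homogenization theorems. Examples are worked out in Section \ref{sec: ex}. The proofs of the results of Sections \ref{sec: glt} and \ref{sec: hom} occupy Sections \ref{sec: pr glt} and \ref{sec: pr hom}.

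\section{General limit theorem} \label{sec: glt}

\subsection{Notations about cells}

Let $K=\bigcup_{i\in I}F_i(K)\subset\bR^d$ be a connected post-critically finite self-similar set with boundary $V_0$, the $F_i$ being contracting similitudes \cite{Kig}. For a word $w=i_1\cdots i_m$ of length $|w|=m$ we put
\begin{align*}
F_w=F_{i_1}\circ\cdots\circ F_{i_m},\quad K_w=F_w(K),\quad B_w=F_w(V_0),\quad V_m=\bigcup_{|w|=m}B_w,\quad V_*=\bigcup_m V_m ,
\end{align*}
and we call $K_w$ an $m$-cell. The sets $V_m$ increase, $V_*$ is dense, and $K$ is locally connected. Distinct $m$-cells $K_w$ and $K_v$ meet only in $B_w\cap B_v$, and the number of $m$-cells containing a given point is uniformly bounded. We write $\osc_w u=\max_{B_w}u-\min_{B_w}u$. Throughout we assume:
\begin{description}
\item[(K1)] $K\setminus V_0$ is connected, and two distinct $1$-cells share at most one point;
\item[(K2)] there are $\rho>1$ and a form $D(f)=\sum_{x,y\in V_0}c_{xy}(f(x)-f(y))^2$ with $c_{xy}\ge0$, vanishing only on constants, such that
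$D(f)=\min\{\rho\sum_i D(h\circ F_i): h|_{V_0}=f\}$.
\end{description}
Condition {\bf (K2)} says that $K$ has a regular harmonic structure with equal weights. The Sierpi\'nski gasket satisfies both conditions, with $\rho=5/3$.

\subsection{Crossing rates and currents}

Let $T_y$ and $T_U$ denote the first entrance times of a point $y$ and of a set $U$. By a {\em regular diffusion} we mean a conservative Feller process $X$ on $K$, with continuous paths, such that $\bE_x[T_y]<\infty$ for all $x,y\in V_*$. The successive distinct points of $V_m$ visited by $X$ form an irreducible Markov chain, the {\em embedded walk of level $m$}. Each of its steps joins two boundary points of a unique $m$-cell. For distinct $x,y\in B_w$ we define the {\em crossing rate}
\begin{align*}
q_w(x,y)=\lim_{t\to\infty}\frac1t\,\sharp\{\text{steps $x\to y$ of level $|w|$ completed by time $t$}\} ,
\end{align*}
and we let $\mu=\lim_{t\to\infty}t^{-1}\int_0^t\delta_{X(s)}\dd s$. By the ergodic theorem for regenerative processes, these limits exist a.s.\ from every starting point in $V_*$, are deterministic, and do not depend on that point. The measure $\mu$ is invariant and has full support. If $x$ is regular for itself and its local time is normalized to grow at unit rate, then $q_w(x,y)$ is the It\^o measure of the excursions from $x$ which first enter $V_{|w|}\setminus\{x\}$ at $y$.

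\begin{Def}
A regular diffusion is {\em of order $\lambda$} if there is a constant $C$ such that
$C^{-1}\lambda^{|w|}\le q_w(x,y)\le C\lambda^{|w|}$ for all $w$ and all distinct $x,y\in B_w$.
\end{Def}

The Brownian motion on the gasket is of order $\rho$.

\begin{Lem} \label{range}
If a regular diffusion is of order $\lambda$, then $1<\lambda\le\rho$.
\end{Lem}

This is proved in Section \ref{sec: net}. From now on we fix
\begin{align*}
1<\lambda<\rho .
\end{align*}

A {\em flow} on a finite set $B$ is a function $q$ on the ordered pairs of distinct points of $B$. Its {\em flux} is the signed measure
\begin{align*}
j(x)=\sum_{y\ne x}\big(q(x,y)-q(y,x)\big), \quad x\in B .
\end{align*}
We write $\|q\|$ and $\|j\|$ for the sums of the absolute values of the entries, and we put $j(u)=\sum_x j(x)u(x)$ and $j(U)=j(1_U)$.

A {\em current of depth $n\le\infty$} is a family $J=(J_w)_{|w|\le n}$, where $J_w$ is a real signed measure of total mass zero on $B_w$ and
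\begin{align}
J_w=\sum_{i\in I}J_{wi} \quad\text{for $|w|<n$}.
\label{eq: add}
\end{align}
It is {\em closed} if $J_\emptyset=0$. The fluxes of the crossing rates of a regular diffusion form a closed current of infinite depth, which we call the current of the diffusion.

For a signed measure $j$ of total mass zero and a real function $h$, we put
\begin{align*}
\ell(j,h)=\int_{\bR}\big|j(\{h>t\})\big|\dd t .
\end{align*}
This measures how much of $j$ is forced to cross the level sets of $h$.

\begin{Def}
A current $J$ of depth $n$ is {\em $(N,M)$-stirring} if:
\begin{description}
\item[(J1)] $\|J_w\|\le M\lambda^{|w|}$ for all $w$;
\item[(J2)] if $N\le|w|\le n-N$ and if $h:F_w(V_N)\to\bR$ satisfies
\begin{align}
\osc_w h=1 \quad\text{and}\quad \lambda^N\sum_{|v|=N}(\osc_{wv}h)^2\le2 ,
\label{eq: test}
\end{align}
then $\sum_{|v|=N}\ell(J_{wv},h)\ge\lambda^{|w|}/M$.
\end{description}
It is {\em stirring} if this holds for some $N,M\ge1$.
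\end{Def}

Condition {\bf (J2)} involves only $N$ levels at a time. It says that $J$ has no approximate first integral of small energy, and is similar in spirit to the criterion for enhanced dissipation in \cite{CKRZ}. A simple sufficient condition is given in Lemma \ref{SGstir}.

\subsection{Classification and limit theorem}

\begin{Thm} \label{class}
The map $X\mapsto(J,\mu)$ is a bijection from the regular diffusions of order $\lambda$ onto the pairs formed by a closed stirring current of infinite depth and a Borel probability measure on $K$ with full support.
\end{Thm}

We write $X_{J,\mu}$ for the diffusion corresponding to $(J,\mu)$.

By a {\em chain of level $n$} we mean an irreducible continuous-time Markov chain $X_n$ on $V_n$, each jump of which joins two points of one $n$-cell. Its invariant probability $\mu_n$, its crossing rates $(q^n_w)_{|w|\le n}$ and its current $J^n$ are defined as above. For $|w|=n$, the number $q^n_w(x,y)$ is $\mu_n(x)$ times the jump rate from $x$ to $y$. Thus $J^n$ is read off directly from $\mu_n$ and the jump rates, by \eqref{eq: add}.

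\begin{Thm} \label{glt}
Let $X_n$ be chains of level $n$, where $n$ runs through an infinite set of integers. Assume that, for some $N$, $M$ and $\kappa>0$:
\begin{description}
\item[(A1)] every $J^n$ is $(N,M)$-stirring;
\item[(A2)] $q^n_w(x,y)+q^n_w(y,x)\ge\kappa\lambda^n$ for $|w|=n$ and distinct $x,y\in B_w$;
\item[(A3)] $\rho^{-n}\max_{|w|=n}\|q^n_w\|\to0$;
\item[(A4)] $\mu_n$ converges weakly to a measure $\mu$ with full support.
\end{description}
Then the following are equivalent:
\begin{enumerate}
\item[\rm (i)] for every $w$, $J^n_w$ converges to some $J_w$;
\item[\rm (ii)] $X_n$, started from a fixed point of $V_0$, converges in law in the Skorokhod space.
\end{enumerate}
In this case $J$ is stirring, $X_n$ started from $x_n$ converges in law to $X_{J,\mu}$ started from $x$ whenever $x_n\to x$, and all crossing rates converge to those of $X_{J,\mu}$.
\end{Thm}

\begin{Cor} \label{stone}
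Let $J^k$ be closed $(N,M)$-stirring currents of infinite depth, and let $\mu^k\to\mu$ be probability measures, all with full support. Then $X_{J^k,\mu^k}$, started from a fixed point of $V_0$, converges in law if and only if $J^k_w$ converges to some $J_w$ for every $w$. The limit is then $X_{J,\mu}$.
\end{Cor}

The microscopic rates are forgotten exponentially fast.

\begin{Thm} \label{rate}
Given $N$, $M$ and $\kappa$, there are $C$ and $\vartheta<1$ with the following property. Suppose that two chains of level $n$ have the same current, that both satisfy {\bf (A1)} and {\bf (A2)}, and that their crossing rates $q$ and $q'$ are at most $\lambda^n/\kappa$ at level $n$. Then
\begin{align*}
\|q_w-q'_w\|\le C\lambda^{|w|}\vartheta^{\,n-|w|} \quad\text{for all $|w|\le n$}.
\end{align*}
\end{Thm}

These results are proved in Section \ref{sec: concl}.

\begin{Rem}
The threshold $\rho$ cannot be improved. Theorem \ref{class} is false for $\lambda=\rho$, since the Brownian motion on the gasket has zero current at whatever speed it is run. If $\lambda^n$ is replaced by $\rho^n$ in {\bf (A2)}, then \eqref{eq: energy} below and {\bf (K2)} give $\|q^n_w\|\ge c\rho^{|w|}$, so the crossing rates cannot converge to those of $X_{J,\mu}$. We do not classify the diffusions of order $\rho$.
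\end{Rem}

\section{Homogenization theorems} \label{sec: hom}

In this section $K$ is the planar Sierpi\'nski gasket of side one, with horizontal base and lower left corner $0$, so that $1<\lambda<5/3$. Let $\Gamma$ be the infinite gasket graph, with vertex set $\hat V=\bigcup_{k\ge0}2^kV_k$ and edges of length one. The {\em rank} of $x\in\hat V\setminus\{0\}$ is the largest $k$ such that $x\in2^k\hat V$. Such a vertex belongs to two unit cells, one of which has its center to the right of the other.

Let $Y$ be a continuous-time walk with jump rates $r(x,y)\ge0$ along the edges of $\Gamma$. Its flux through $x$ is
\begin{align*}
\phi(x)=\sum_y\big(r(x,y)-r(y,x)\big),
\end{align*}
where $y$ runs over the other two vertices of the right-hand cell at $x$. For $a\ge1$ we consider the conditions:
\begin{description}
\item[(W1)] $\sum_y r(x,y)=\sum_y r(y,x)$ for every $x$;
\item[(W2)] $a^{-1}\le r(x,y)+r(y,x)\le a$ on every edge;
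\item[(W3)] $a^{-1}\lambda^{-k}\le|\phi(x)|\le a\lambda^{-k}$ for every $x$ of rank $k$.
\end{description}

\begin{Thm} \label{hom}
Let $Y_n$ be walks started from $0$ which satisfy {\bf (W1)}--{\bf (W3)} with the same constant $a$; they may all be the same walk. Assume that their fluxes $\phi_n$ satisfy
\begin{align*}
\lambda^n\phi_n(2^nx)\to\phi_\infty(x)\quad\text{for every $x\in\textstyle\bigcup_{m}2^{-m}\hat V\setminus\{0\}$}.
\end{align*}
Then $(2^{-n}Y_n((3\lambda)^nt))_{t\ge0}$ converges in law. The limit has continuous unbounded paths, and its law depends only on $\phi_\infty$.
\end{Thm}

The {\em holes} of $\Gamma$ are its downward triangular faces, which have sides $1,2,4,\ldots$. Attach to the holes $\Delta$ i.i.d.\ random variables $\xi_\Delta$ with $1\le|\xi_\Delta|\le b$, where $b<\lambda$ is a constant; random signs are an example. Let $c(x,y)=c(y,x)$ be conductances bounded above and below by positive constants. They may be deterministic or random, and may depend on $\xi$ in any way. If the edge $(x,y)$ runs anticlockwise along a hole $\Delta$ of side $2^k$, we put
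\begin{align}
r(x,y)=c(x,y)+\lambda^{-k}\xi_\Delta^+ ,\qquad r(y,x)=c(x,y)+\lambda^{-k}\xi_\Delta^- .
\label{eq: eddies}
\end{align}
On the outer boundary of $\Gamma$ we put $r=c$.

\begin{Cor} \label{eddies}
Let $Y$ be the walk with rates \eqref{eq: eddies}, started from $0$. The quenched law of $(2^{-n}Y((3\lambda)^nt))_{t\ge0}$ converges in distribution, and the limit depends only on $\lambda$ and the law of $\xi_\Delta$. In particular the annealed laws converge to the law of a process $Y_\infty$ with continuous unbounded paths, and $2^{-1}Y_\infty(3\lambda\,\cdot)$ has the same law as $Y_\infty$.
\end{Cor}

Taking $\xi_\Delta\equiv1$ gives a functional limit theorem, with one and the same limit, for every deterministic choice of the conductances.

\section{Examples} \label{sec: ex}

\subsection{Currents on the Sierpi\'nski gasket} \label{sec: SG}

Let $K$ be the planar gasket and $J$ a closed current. If $x\in V_m\setminus V_{m-1}$, then by \eqref{eq: add} the number $|J_w(x)|$ is the same for all $w$ with $x\in B_w$. We denote it by $|J|(x)$.

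\begin{Lem} \label{SGstir}
Suppose that $|J|(x)\le a\lambda^m$ for all $x\in V_m\setminus V_{m-1}$ and all $m\ge 1$, and that $|J|(x)\ge\lambda^m/a$ if moreover $m\ge m_0$. Then $J$ is $(N,M)$-stirring, with $N$ and $M$ depending only on $\lambda$, $a$ and $m_0$.
\end{Lem}

\begin{proof}
Condition {\bf (J1)} is clear. Take $N\ge m_0$ with $2\lambda^{-N}\le1/16$. Let $|w|\ge N$ and let $h$ satisfy \eqref{eq: test}. Then $\osc_{wv}h\le1/4$ for $|v|=N$, so $h$ varies by at least $1/2$ on $F_w(V_N\setminus V_0)$. This set is connected in the graph of level $|w|+N$, and $|J|\ge\lambda^{|w|}/a$ on it. Let $x$ and $y$ be two of its points lying in one $B_{wv}$. A subset of $B_{wv}$ which separates them is $\{x\}$, $\{y\}$ or the complement of one of these. Hence
\begin{align*}
\ell(J_{wv},h)\ge a^{-1}\lambda^{|w|}\,|h(x)-h(y)| .
\end{align*}
Summing along a self-avoiding path, which uses each cell at most twice, we obtain $\sum_v\ell(J_{wv},h)\ge\lambda^{|w|}/(4a)$.
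\end{proof}

For instance, send a circulation of strength $\xi_w\lambda^{|w|}$ around the central hole of each cell $K_w$, where $1\le|\xi_w|\le b<\lambda$. A corner $x$ of this hole lies on at most one other hole, which is larger. Therefore
\begin{align}
(1-b/\lambda)\lambda^{|w|}\le|J|(x)\le2b\lambda^{|w|} ,
\label{eq: holeflux}
\end{align}
and $J$ is stirring.

\subsection{Walk dimensions on the Sierpi\'nski gasket}

Let $X$ be a regular diffusion on the gasket for which $\mu$ is the normalized Hausdorff measure. Let $\tau_m(x)$ be the mean duration of a step of level $m$ from $x$. We say that $X$ is {\em uniformly elliptic with walk dimension $\beta$} if, uniformly in $m$, the transition probabilities of the embedded walks between neighbors are bounded below and $\tau_m(x)\asymp2^{-\beta m}$.

\begin{Cor} \label{walkdim}
Such a diffusion exists if and only if $\log3/\log2<\beta\le\log5/\log2$. If $\beta<\log5/\log2$, these diffusions are in one-to-one correspondence with the closed currents of infinite depth which are stirring for $\lambda=2^\beta/3$.
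\end{Cor}

\begin{proof}
By Lemma \ref{range}, Theorem \ref{class}, Section \ref{sec: SG} and the example of Brownian motion, it suffices to show that the property is equivalent to being of order $2^\beta/3$. Let $Q_m(x)$ be the total crossing rate of level $m$ out of $x$. Then $\nu_m(x)=\tau_m(x)Q_m(x)$ is the proportion of time during which $x$ is the last point of $V_m$ visited. Hence
\begin{align}
\nu_m(x)\le2\cdot3^{-m},\qquad \sum_{x\in B_w}\nu_m(x)\ge3^{-m}\quad\text{for $|w|=m$}.
\label{eq: nu}
\end{align}
If $X$ is uniformly elliptic, stationarity shows that the values of $Q_m$ at neighbors are comparable. So \eqref{eq: nu} gives $Q_m\asymp(2^\beta/3)^m$, and $X$ is of order $2^\beta/3$.

Conversely, if $X$ is of this order, then the transition probabilities are bounded below, and \eqref{eq: nu} gives $\tau_m\le C2^{-\beta m}$. In an $m$-cell containing $x$, take an $(m+2)$-cell which does not meet $V_m$. By \eqref{eq: nu} it has a vertex $y$ with $\tau_{m+2}(y)\ge c2^{-\beta m}$. The process reaches $y$ from $x$ before $V_m\setminus\{x\}$ with a probability bounded below, so $\tau_m(x)\ge c'2^{-\beta m}$.
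\end{proof}

\subsection{Gaskets of higher dimension}

Planarity is not needed. Let $K$ be the gasket in $\bR^d$, $d\ge2$, for which $\rho=(d+3)/(d+1)$. We construct closed stirring currents for each $\lambda\in(1,\rho)$.

Call the points $x_{ij}$, where $\{x_{ij}\}=K_{wi}\cap K_{wj}$, the inner points of $w$. Start from $J_\emptyset=0$. Given $J_w$, transport $J_w^+$ to $J_w^-$, routing the mass from the $i$-th to the $j$-th corner through $x_{ij}$. For each triple $i<j<k$ add a circulation of strength $\lambda^{|w|}\xi_{ijk}$, with $\xi_{ijk}\in[0,1]$, around the triangle $x_{ij}x_{jk}x_{ik}$. This defines the $J_{wi}$. Since $\|J_{wi}\|\le\|J_w\|+C\lambda^{|w|}$, Condition {\bf (J1)} holds. If $U\subset B_{wi}$ separates two inner points of $w$ lying in $B_{wi}$, then $\lambda^{-|w|}J_{wi}(U)$ is an affine function of $\xi$ with some coefficient equal to $\pm1$. By a volume estimate we can choose $\xi$ so that all these numbers have modulus at least $c=c(d)>0$.

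To check {\bf (J2)}, put $\eta=\lambda^{-|w|}\sum_{|v|=N}\ell(J_{wv},h)$. By \eqref{eq: add} we have $\ell(J_{wv},h)\le\eta\lambda^{|w|}$ for all $|v|\le N$. Hence $h$ varies by at most $2\eta/c$ on the inner points of $wv$ when $|v|<N$. Let $|v|<N-1$, and let $y$ be an inner point of $wv$ lying in $K_{wvi}$. It carries a flux of modulus at least $c\lambda^{|w|}$ into a cell whose other vertices are inner points of $wvi$. So $h(y)$ lies within $\eta/c$ of the interval spanned by their values. It follows that $h$ varies by at most $CN\eta$ on $F_w(V_N\setminus V_0)$. For large $N$ this variation is at least $1/2$, as in Lemma \ref{SGstir}, and {\bf (J2)} follows.

\section{Proof of the general limit theorem} \label{sec: pr glt}

In Sections \ref{sec: net}--\ref{sec: nec} currents are not assumed to be closed. The results therefore apply inside any cell $K_w$, after division by $\lambda^{|w|}$. All constants may depend on $K$ and $\lambda$.

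\subsection{Networks} \label{sec: net}

We allow flows to take complex values, but their fluxes will always be real. For a flow $q$ on $B$ with flux $j$, and for complex functions $u$ and $h$, we put
\begin{gather*}
A_qu(x)=\sum_{y\ne x}q(x,y)\big(u(x)-u(y)\big),\qquad \cE_q(u,h)=\sum_xA_qu(x)\overline{h(x)},\\
S_q(u)=\re\cE_q(u,u)-\tfrac12j(|u|^2).
\end{gather*}
We have $\cE_q(u,1)=j(u)$, so $S_q(u)$ is unchanged when a constant is added to $u$. For real $q$,
\begin{align*}
S_q(u)=\frac12\sum_{x\ne y}q(x,y)|u(x)-u(y)|^2 ,
\end{align*}
and we let $e(q)$ be the minimum of $S_q(u)$ over real $u$ of oscillation one. Let $\Omega(j)$ be the set of complex flows with flux $j$ such that $S_q(u)>0$ for every non-constant $u$. For flows indexed by words we write $\cE_w$ and $S_w$.

Let $J$ be a current, let $q_{wi}\in\Omega(J_{wi})$ for $i\in I$, and let $A=\sum_iA_{q_{wi}}$ act on functions on $F_w(V_1)$. By \eqref{eq: add},
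\begin{align*}
\re\sum_i\cE_{wi}(u,u)=\sum_iS_{wi}(u)+\tfrac12J_w(|u|^2).
\end{align*}
This is positive if $u\ne0$ vanishes on $B_w$. So every $f$ on $B_w$ has a unique {\em harmonic extension} $u$, with $Au=0$ off $B_w$. The map $f\mapsto(Au)|_{B_w}$ annihilates constants, and thus equals $A_{q_w}$ for a unique flow $q_w$, the {\em trace} of $(q_{wi})_i$. For harmonic $u$ and arbitrary $h$ we have $\cE_w(u,h)=\sum_i\cE_{wi}(u,h)$. Taking $h=1$ and then $h=u$, we find that $q_w\in\Omega(J_w)$. The trace is a holomorphic function of $(q_{wi})_i$, and it is real when they are real.

A {\em network over $J$} is a family $q_w\in\Omega(J_w)$, of the same depth $n$ as $J$, in which each $q_w$ with $|w|<n$ is the trace of $(q_{wi})_i$. Extending harmonically through $k$ levels, we obtain
\begin{align}
\cE_w(u,h)=\sum_{|v|=k}\cE_{wv}(u,h),\qquad S_w(u)=\sum_{|v|=k}S_{wv}(u)
\label{eq: energy}
\end{align}
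for harmonic $u$ and arbitrary $h$ on $F_w(V_k)$.

Suppose that the flows $q_{wv}$, $|v|=k$, are non-negative, and let $\bar q$ be their sum. Since harmonic extensions are unique, the chain with rates $\bar q$ reaches $B_w$ from every point $z$. Let $\pi_z$ be its entrance distribution. Harmonic functions are given by $u(z)=\pi_z(u)$, and
\begin{align}
q_w(x,y)=\sum_z\bar q(x,z)\pi_z(y)\ge0 .
\label{eq: hit}
\end{align}
We call a network {\em Markov} if all its flows are non-negative. By the strong Markov property, crossing rates satisfy \eqref{eq: hit}. Thus the crossing rates of a chain satisfying {\bf (A2)}, or of a diffusion of some order, form a Markov network.

\begin{proof}[Proof of Lemma \ref{range}]
By \eqref{eq: energy} and {\bf (K2)}, we have $S_\emptyset(f)\ge c(\lambda/\rho)^mD(f)$ for all $m$. Hence $\lambda\le\rho$. Choose $k$ so that no $k$-cell contains two points of $V_0$. Fix $x\in V_0$ and let $Q_m$ be the total crossing rate of level $m$ out of $x$. The walk of level $m+k$ from $x$ first steps outside $V_m$, and then returns at once with probability at least $c>0$. By \eqref{eq: hit}, $Q_m\le(1-c)Q_{m+k}$ for all $m$. Hence $\lambda>1$.
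\end{proof}

We identify each $B_w$ with $V_0$, and let $\cC_L$ be the compact set of real flows with $e(q)\ge1/L$ and $\|q\|\le L$. A real network is {\em $L$-elliptic} if $\lambda^{-|w|}q_w\in\cC_L$ for all $w$. Its current then satisfies {\bf (J1)} with $M=2L$.

\subsection{Useful estimates}

\begin{Lem} \label{flux}
Let $j$ be a real signed measure of total mass zero on $V_0$, and let $u$ be real.
\begin{enumerate}
\item[\rm (i)] If $q\ge0$ has flux $j$, then $|j(u)|\le\ell(j,u)\le C(\|j\|S_q(u))^{1/2}$.
\item[\rm (ii)] There is $p\ge0$ with flux $j$ such that $\|p\|\le\|j\|$ and $\sum p(x,y)|u(x)-u(y)|=\ell(j,u)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The first inequality follows from $j(u)=\int j(\{u>t\})\dd t$. Among the flows $0\le p\le q$ with flux $j$, take one which minimizes $\|p\|$. It contains no directed cycle, so it is a sum of self-avoiding paths of total weight $\|j\|/2$. Thus $\|p\|\le C\|j\|$. Writing $p(U,U')$ for the total flow from $U$ to $U'$, we have $j(U)=p(U,U^c)-p(U^c,U)$. Therefore
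\begin{align*}
\ell(j,u)\le\sum p(x,y)|u(x)-u(y)|\le\big(2\|p\|S_q(u)\big)^{1/2}.
\end{align*}
(ii) Couple $j^+$ with $j^-$ monotonically in the values of $u$. Each level of $u$ is then crossed in one direction only.
\end{proof}

\begin{Lem} \label{upper}
There is $C_0$, depending only on $K$ and $\lambda$, such that every Markov network of finite depth $n$ whose current satisfies {\bf (J1)} obeys
\begin{align*}
\|q_w\|\le C_0\Big(M\lambda^{|w|}+\rho^{|w|-n}\max_{|v|=n}\|q_v\|\Big).
\end{align*}
\end{Lem}

\begin{proof}
By scaling we may take $w=\emptyset$. Let $f$ be the indicator of a point of $V_0$, let $u$ be its harmonic extension, and put $S=S_\emptyset(f)$. Let $h$ be the extension of $f$ by the minimizers in {\bf (K2)}. It obeys the maximum principle in every cell, and $\sum_{|v|=k}(\osc_vh)^2\le C\rho^{-k}$. Choose points $x_v\in B_v$ and put $b_k=\sum_{|v|=k}h(x_v)J_v(u)$. By \eqref{eq: energy},
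\begin{align*}
S+\tfrac12J_\emptyset(f^2)=\sum_{|v|=n}\cE_v\big(u,h-h(x_v)\big)+b_n .
\end{align*}
The term indexed by $v$ is at most $(2\|q_v\|S_v(u))^{1/2}\osc_vh$. By the Cauchy--Schwarz inequality and \eqref{eq: energy}, the sum is at most $C(S\rho^{-n}\max_{|v|=n}\|q_v\|)^{1/2}$.

We estimate $b_n$ by telescoping, as for a Young integral. By \eqref{eq: add} and Lemma \ref{flux},
\begin{align*}
|b_{k+1}-b_k|&=\Big|\sum_{|v|=k}\sum_i\big(h(x_{vi})-h(x_v)\big)J_{vi}(u)\Big|\\
&\le C\sum_{|v|=k}\sum_i\big(M\lambda^kS_{vi}(u)\big)^{1/2}\osc_vh
\ \le\ C\big(MS(\lambda/\rho)^k\big)^{1/2}.
\end{align*}
This is summable in $k$, while $|b_0|\le M$ and $|J_\emptyset(f^2)|\le M$. Solving the resulting quadratic inequality gives $S\le C(M+\rho^{-n}\max_{|v|=n}\|q_v\|)$. Finally, $\|q_\emptyset\|$ is the sum of $S$ over all choices of $f$.
\end{proof}

\begin{Lem} \label{lower}
Let $q$ be a Markov network of finite depth $n$ over an $(N,M)$-stirring current. If $e(q_w)\ge\kappa\lambda^n$ for $|w|=n$, then $e(q_w)\ge c\lambda^{|w|}$ for all $w$, where $c=c(N,M,\kappa)>0$.
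\end{Lem}

\begin{proof}
Put $\eps_m=\lambda^{-m}\min_{|w|=m}e(q_w)$. Let $|w|=m$ and let $u$ be real and harmonic with $\osc_wu=1$. Since $\sum_i\osc_{wi}u\ge1$, \eqref{eq: energy} gives $\eps_m\ge\eps_{m+1}/\sharp I$.

Now let $N\le m\le n-N$. If $u$ violates the inequality in \eqref{eq: test}, then \eqref{eq: energy} gives $S_w(u)\ge2\lambda^m\eps_{m+N}$. Otherwise {\bf (J2)} and Lemma \ref{flux} give
\begin{align*}
\lambda^m/M\le C(N)\big(M\lambda^mS_w(u)\big)^{1/2}.
\end{align*}
Hence $\eps_m\ge\min\{c(N,M),2\eps_{m+N}\}$. We iterate this from $m=n-N$ downwards, and use the first inequality, at most $2N$ times, to reach any other level.
\end{proof}

\begin{Lem} \label{pos}
For every $L$ there are $k$ and $c>0$ such that every $L$-elliptic Markov network of depth $n$ satisfies $q_w(x,y)\ge c\lambda^{|w|}$ for $|w|\le n-k$ and all distinct $x,y\in B_w$.
\end{Lem}

\begin{proof}
Choose $k_1$ with $\lambda^{k_1}\ge L(L+1)$. Fix $v$, and let $\bar q$ be the sum of the flows lying $k_1$ levels below $v$. A non-empty proper subset $U$ of $F_v(V_{k_1})$ splits the boundary of at least one of these cells. Hence
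\begin{align*}
\bar q(U,U^c)+\bar q(U^c,U)&\ge2\lambda^{|v|+k_1}/L,\\
|\bar q(U,U^c)-\bar q(U^c,U)|&=|J_v(U)|\le2L\lambda^{|v|}.
\end{align*}
Thus $\bar q(U,U^c)\ge\lambda^{|v|}$. Consequently the directed edges with $\bar q\ge\lambda^{|v|}/(\sharp V_{k_1})^2$ form a strongly connected graph on $F_v(V_{k_1})$.

By {\bf (K1)} and local connectedness, any two points of $V_0$ are joined by an arc which avoids the other points of $V_0$. So there is $k_2$ such that they are joined by a chain of $k_2$-cells avoiding those other points. Put $k=k_1+k_2$. We apply the first paragraph along such a chain in $K_w$ and erase loops. This yields a directed path from $x$ to $y$ in $F_w(V_k)$ which meets $B_w$ only at its ends, and each edge of which carries a flow at least $c\lambda^{|w|}$. The total flow in $K_w$ at this level is at most $C\lambda^{|w|}$, so \eqref{eq: hit} gives the assertion.
\end{proof}

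\subsection{Contraction}

Let $\cH$ be the space of complex functions on $V_0$ with zero sum, with the Euclidean inner product, and let $P$ be the orthogonal projection onto $\cH$. For a flow $p$ with flux $j$ we put
\begin{align*}
Z_p=P\big(A_p-\tfrac12{\rm diag}(j)\big)\big|_{\cH}.
\end{align*}
For $u\in\cH$ we then have
\begin{align}
S_p(u)=\re\langle Z_pu,u\rangle,\qquad A_pu=Z_pu+\tfrac12P\,{\rm diag}(j)u+\frac{j(u)}{\sharp V_0}\,1 .
\label{eq: Z}
\end{align}
The matrices $A_p$ are exactly those with row sums zero and column sums $j$. Hence $p\mapsto Z_p$ is an affine bijection from $\Omega(j)$ onto the operators on $\cH$ with positive definite real part.

For a real $q\in\Omega(j)$ write $Z_q=\Sigma^2+\Theta$, with $\Sigma$ real symmetric and positive definite and $\Theta$ real antisymmetric. For $p\in\Omega(j)$ put
\begin{align*}
W_p=\Sigma^{-1}(Z_p-\Theta)\Sigma^{-1},\qquad \Phi_q(p)=(W_p+1)^{-1}(W_p-1),\qquad \delta(q,p)=\|\Phi_q(p)\|_{\rm op}.
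\end{align*}
The Cayley transform $\Phi_q$ maps $\Omega(j)$ biholomorphically onto the open unit ball of the operators on $\cH$. It sends $q$ to $0$, and real flows correspond to real operators. It is unchanged when $q$ and $p$ are multiplied by the same positive number. Compactness of $\cC_L$ and the formula $W_p-1=2\Phi_q(p)(1-\Phi_q(p))^{-1}$ give two facts.
\begin{description}
\item[(D1)] For every $L$ there is $\delta_*<1$ such that $\delta(q,p)\le\delta_*$ for all $q,p\in\cC_L$ with the same flux.
\item[(D2)] For every $L$ and $t<1$ there is $L'$ such that, if $q\in\cC_L$ and $\delta(q,p)\le t$, then $\|p-q\|\le L'\delta(q,p)$, and $p\in\cC_{L'}$ if $p$ is real.
\end{description}

A {\em disc through $q$} is a holomorphic map $p$ from the open unit disc into $\Omega(j)$ which is real on $(-1,1)$ and satisfies $p(0)=q$. The Schwarz lemma gives
\begin{align}
\delta(q,p(\zeta))\le|\zeta| .
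\label{eq: schwarz}
\end{align}
The next lemma improves this when the real points of the disc are bounded and non-negative.

\begin{Lem} \label{strict}
For all $L$, $\Lambda$ and $\delta_*<1$ there are $t\in(\delta_*,1)$ and $\vartheta<1$ with the following property. Let $q\in\cC_L$ have all its entries at least $1/L$. Let $p$ be a disc through $q$ such that $p(s)\ge0$ and $\|p(s)\|\le\Lambda$ for $-t\le s\le t$. Then $\delta(q,p(s))\le\vartheta s$ for $0\le s\le\delta_*$.
\end{Lem}

\begin{proof}
Suppose not. Then there are $q_k$ and $p_k$ satisfying the hypotheses with $t_k\to1$, and points $s_k\in(0,\delta_*]$, such that the functions $g_k(\zeta)=\Phi_{q_k}(p_k(\zeta))/\zeta$ satisfy $\|g_k(s_k)\|_{\rm op}\to1$. These functions are holomorphic and bounded by one. Along a subsequence we have $q_k\to q$, $s_k\to s_0$, and $g_k\to g$ locally uniformly. The disc $p(\zeta)=\Phi_q^{-1}(\zeta g(\zeta))$ is the limit of the $p_k$, so
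\begin{align*}
p(s)\ge0\quad\text{and}\quad\|p(s)\|\le\Lambda\qquad\text{for all $s\in(-1,1)$}.
\end{align*}

The operator $g(s_0)$ is real and has norm one, so there are real unit vectors $\alpha,\gamma\in\cH$ with $g(s_0)\alpha=\gamma$. By the maximum modulus principle $\langle g(\zeta)\alpha,\gamma\rangle\equiv1$, and hence $g(\zeta)\alpha\equiv\gamma$. This means that $W_{p(s)}(\alpha-s\gamma)=\alpha+s\gamma$. Putting $u_s=\Sigma^{-1}(\alpha-s\gamma)$, we obtain
\begin{align*}
Z_{p(s)}u_s=\Theta u_s+\Sigma(\alpha+s\gamma),\qquad S_{p(s)}(u_s)=1-s^2 .
\end{align*}
By \eqref{eq: Z}, the vector $A_{p(s)}u_s$ is an affine function of $s$. On the other hand, since $p(s)\ge0$, the Cauchy--Schwarz inequality gives
\begin{align*}
|A_{p(s)}u_s(x)|^2\le2\|p(s)\|\,S_{p(s)}(u_s)\le2\Lambda(1-s^2).
\end{align*}
The affine function therefore vanishes at $s=1$ and at $s=-1$, and so identically. In particular $A_qu_0=0$. All entries of $q$ are positive, so $u_0$ is constant. This contradicts $S_q(u_0)=1$.
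\end{proof}

\begin{Prop} \label{contr}
For every $L$ there are $C$ and $\vartheta<1$ with the following property. Let $q$ be an $L$-elliptic Markov network of finite depth $n$. Let $q'$ be a network over the same current such that $\lambda^{-n}q'_w\in\cC_L$ for $|w|=n$. Then
\begin{align*}
\|q_w-q'_w\|\le C\lambda^{|w|}\vartheta^{\,n-|w|}\quad\text{for all $w$}.
\end{align*}
In particular, a current of infinite depth carries at most one Markov network which is $L$-elliptic for some $L$.
\end{Prop}

\begin{proof}
Put $\delta_m=\max_{|w|=m}\delta(q_w,q'_w)$. By {\bf (D1)}, $\delta_n\le\delta_*$. Using no other property of the real network $q'$, we shall find $k$ and $\vartheta<1$, depending only on $L$, such that
\begin{align}
\delta_m\le\delta_n\ \text{ for $m\le n$},\qquad \delta_m\le\vartheta\delta_n\ \text{ for $m\le n-k$}.
\label{eq: contr}
\end{align}
Applying this to the truncations at depths $n-k,n-2k,\ldots$ and using {\bf (D2)}, we then obtain the proposition, with $\vartheta^{1/k}$ in place of $\vartheta$. We may assume that $\delta_n>0$.

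{\bf Step 1.} For $|w|=n$ and $|\zeta|<1$ put
\begin{align*}
p_w(\zeta)=\Phi_{q_w}^{-1}\big(\zeta\,\Phi_{q_w}(q'_w)/\delta_n\big),
\end{align*}
and complete these flows to a network $p(\zeta)$ by taking traces. For every $w$, the map $p_w$ is a disc through $q_w$, and $p_w(\delta_n)=q'_w$. The first part of \eqref{eq: contr} follows from \eqref{eq: schwarz}.

{\bf Step 2.} By Lemma \ref{pos} there are $k_0$ and $L_1\ge L$ such that all entries of $\lambda^{-|w|}q_w$ are at least $1/L_1$ when $|w|\le n-k_0$. Put $\Lambda=C_0(2L+1)$, with $C_0$ from Lemma \ref{upper}. Let $t$ and $\vartheta$ be given by Lemma \ref{strict} for $L_1$, $\Lambda$ and $\delta_*$. Note that $\Lambda$ has been fixed before $t$.

{\bf Step 3.} We show that, for $s\in[-t,t]$, the network $p(s)$ is non-negative except on a bounded number of its deepest levels. By \eqref{eq: schwarz} and {\bf (D2)}, these networks are all $L'$-elliptic for some $L'$. The same facts with $(1+t)/2$ in place of $t$, together with Cauchy's estimate, give
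\begin{align*}
\|p_w(s)-p_w(s')\|\le L''\lambda^{|w|}|s-s'|\quad\text{for $s,s'\in[-t,t]$}.
\end{align*}
Let $k'$ and $c'$ be the constants of Lemma \ref{pos} for $L'$. Suppose that $p(s)$ is non-negative at all levels up to $m$. Then its entries are at least $c'\lambda^{|w|}$ at all levels up to $m-k'$. Hence $p(s')$ is non-negative at those levels whenever $|s'-s|\le c'/L''$. Starting from $p(0)=q$, we conclude that for every $s\in[-t,t]$ the network $p(s)$ is non-negative at all levels up to $n-k''$, where $k''=k'\lceil L''/c'\rceil$.

{\bf Step 4.} We apply Lemma \ref{upper} to $p(s)$ truncated at depth $n-k''$. Its current is that of $q$, so {\bf (J1)} holds with $M=2L$. We get
\begin{align*}
\lambda^{-|w|}\|p_w(s)\|\le C_0\Big(2L+L'(\lambda/\rho)^{n-k''-|w|}\Big).
\end{align*}
Choose $k\ge\max\{k_0,k''\}$ so large that the right-hand side is at most $\Lambda$ for $|w|\le n-k$. For these $w$, Lemma \ref{strict} applies to the disc $\lambda^{-|w|}p_w$. Taking $s=\delta_n$ gives the second part of \eqref{eq: contr}.
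\end{proof}

\subsection{Necessity of the stirring condition} \label{sec: nec}

\begin{Prop} \label{nec}
The current of an $L$-elliptic Markov network $q$ of infinite depth is stirring.
\end{Prop}

\begin{proof}
Only {\bf (J2)} needs proof. By scaling, it suffices to prove its conclusion for $w=\emptyset$, with constants depending only on $L$. Let $h$ satisfy \eqref{eq: test}, normalized so that $0\le h\le1$ on $V_0$, and put $\eta=\sum_{|v|=N}\ell(J_v,h)$.

For $|v|=N$, let $p_v$ be the flow of Lemma \ref{flux}(ii) for $J_v$ and $h$. Put $q'_v(x,y)=p_v(x,y)+\eps\lambda^N$, where $\eps\in(0,1)$ will be chosen below. These flows generate a Markov network $q'$ of depth $N$ over $J$, and $\lambda^{-N}q'_v\in\cC_{L'}$ with $L'$ depending only on $L$ and $\eps$. By Proposition \ref{contr}, if $N\ge N(L,\eps)$ then
\begin{align*}
S':=S_{q'_\emptyset}(h)\ge1/(2L).
\end{align*}

Let $u$ be the $q'$-harmonic extension of $h|_{V_0}$, so that $0\le u\le1$. By \eqref{eq: energy},
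\begin{align*}
S'+\tfrac12J_\emptyset(h^2)=\sum_{|v|=N}\cE_{p_v}(u,h)+\sum_{|v|=N}\cE_{q'_v-p_v}(u,h).
\end{align*}
The flows $q'_v-p_v$ are symmetric. By the Cauchy--Schwarz inequality and \eqref{eq: test}, the second sum is at most $S'/2+C\eps$. For the first sum we use the identity
\begin{align*}
\cE_{p_v}(u,h)=J_v(uh)+\sum_{x\ne y}p_v(x,y)\,u(y)\big(h(y)-h(x)\big),
\end{align*}
which shows that it is at most $J_\emptyset(h^2)+\eta$. Finally, let $\chi$ be a $2$-Lipschitz function which equals $t^2$ on $[0,1]$. Then
\begin{align*}
J_\emptyset(h^2)=\sum_{|v|=N}J_v(\chi\circ h)=\sum_{|v|=N}\int\chi'(t)J_v(\{h>t\})\dd t\le2\eta .
\end{align*}
Altogether $S'\le4\eta+2C\eps$, where $C$ depends only on $K$. We choose $\eps$ with $2C\eps\le1/(4L)$, and then $N$. This gives $\eta\ge1/(16L)$.
\end{proof}

\subsection{From networks to processes}

\begin{Prop} \label{proc}
Let $X_n$ be chains of level $n$ such that $e(q^n_w)\ge c\lambda^{|w|}$ for all $n$ and $w$, with $c>0$. Assume that $q^n_w\to q_w$ for every $w$ and that {\bf (A4)} holds. Then there is exactly one regular diffusion $X$ with crossing rates $q$ and invariant measure $\mu$, and $X_n\claw X$ whenever the starting points converge.
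\end{Prop}

\begin{proof}
{\bf Step 1. Green functions.} For $x,y,z\in V_n$ put
\begin{align*}
g^z_n(x,y)=\frac1{\mu_n(y)}\,\bE_x\int_0^{T_z}1_{\{X_n(t)=y\}}\dd t,\qquad R_n(x,z)=\bE_x[T_z]+\bE_z[T_x].
\end{align*}
The function $u=g^z_n(\cdot,y)$ is the solution of $\sum_{|w|=n}A_{q^n_w}u=1_y-1_z$ with $u(z)=0$. If $y,z\in V_m$, then by \eqref{eq: energy} its restriction to $V_m$ solves the same equation at level $m$. Hence, for $z\in V_*$, $g^z_n$ converges on $V_*\times V_*$ to a function $g^z$ determined by $q$. On a finite subset of $V_*\setminus\{z\}$ the matrix $g^z$ is invertible. Indeed, it is a principal submatrix of the inverse of a matrix with positive definite symmetric part.

The mean time spent at $y$ during a round trip between $x$ and $z$ is $\mu_n(y)R_n(x,z)$. That is,
\begin{align}
g^z_n(x,y)+g^x_n(z,y)=R_n(x,z).
\label{eq: commute}
\end{align}
In particular $R_n(x,z)=g^z_n(x,x)$. If $x,z\in B_w$ and $u=g^z_n(\cdot,x)$, then
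\begin{align*}
R_n(x,z)=\sum_{|v|=|w|}S_{q^n_v}(u)\ge e(q^n_w)R_n(x,z)^2 ,
\end{align*}
so $R_n(x,z)\le C\lambda^{-|w|}$. Since $R_n$ is a metric, summing over levels extends this bound to all $x,z\in V_n\cap K_w$. By the strong Markov property and \eqref{eq: commute},
\begin{align*}
|g^z_n(x,y)-g^z_n(x',y)|\le R_n(x,x').
\end{align*}
The same holds in the second variable, because the time-reversed chain has the transposed Green function and the same $R_n$. Thus $g^z$ extends continuously to $K\times K$, and $g^z_n-g^z\to0$ uniformly on $V_n\times V_n$. We put $G^zf=\int g^z(\cdot,y)f(y)\mu({\rm d}y)$, and define $G^z_n$ similarly.

{\bf Step 2. The generator.} Fix $o\in V_0$ and let
\begin{align*}
\cL=\{(a+G^of,\,-f):a\in\bR,\ f\in C(K),\ \mu(f)=0\}.
\end{align*}
Put $f_n=f-\mu_n(f)$. The generator of $X_n$ maps $a+G^o_nf_n$ to $-f_n$, and these functions converge uniformly to $a+G^of$ and $-f$. Hence $\cL$ is dissipative. The same approximation shows that $\cL$ is unchanged if $o$ is replaced by any $z\in V_*$.

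The map $a+f\mapsto a+f+G^of$ is a compact perturbation of the identity of $C(K)$, and it is injective by dissipativity. So $1-\cL$ is onto.

Since $\mu$ has full support, there are continuous $\psi^y_\eps\ge0$ with $\mu(\psi^y_\eps)=1$ which vanish outside the $\eps$-ball about $y$. We have $G^o(\psi^y_\eps-\psi^o_\eps)\to g^o(\cdot,y)$ uniformly. Linear combinations of $1$ and $g^o(\cdot,y)$, $y\in V_m$, take arbitrary values on $V_m$, and they inherit from the chains the maximum principle in each $m$-cell. So the domain of $\cL$ is dense.

By the Hille--Yosida theorem, $\cL$ generates a strongly continuous contraction semigroup on $C(K)$. It preserves constants, so it is positive and defines a conservative Feller process $X$. Uniform approximation of the graph of a Feller generator implies convergence of the semigroups, and hence convergence in law when the initial laws converge \cite[Theorems 1.6.1 and 4.2.11]{EK}. Thus $X_n\claw X$. The jump sizes of $X_n$ tend to zero, so $X$ is continuous.

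{\bf Step 3. The data of $X$.} Let $z\in V_*$ and $f\in C(K)$. The functions $G^z(f-\mu(f)\psi^z_\eps)$ converge uniformly to $G^zf$, and their images under $\cL$ equal $-f$ outside the $\eps$-ball about $z$. We apply Dynkin's formula up to the entrance time of that ball, which increases to $T_z$ as $\eps\downarrow0$. Taking first $f=1$, we find that $\bE_x[T_z]<\infty$, and then that
\begin{align}
\bE_x\int_0^{T_z}f(X(t))\dd t=G^zf(x).
\label{eq: green}
\end{align}
So $X$ is a regular diffusion. By \eqref{eq: commute}, its mean round trip times are the limits of $R_n$ and its invariant measure is $\mu$.

Let $U\subset V_*$ be finite and let $y,z\in U$. The same argument applied to $G^z(\psi^y_\eps-\psi^z_\eps)$ gives $g^z(x,y)=\bE_x[g^z(X(T_U),y)]$. The chains satisfy the corresponding identities. By the invertibility noted in Step 1, the entrance distributions of $U$ for $X_n$ converge to those for $X$. Hence the transition matrices of the embedded walks converge. A crossing rate is the mean number of the corresponding steps in a round trip between two points of $V_0$, divided by the mean duration of the trip. Therefore $X$ has crossing rates $\lim q^n_w=q_w$.

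{\bf Step 4. Uniqueness.} Let $X'$ be a regular diffusion with the data $q$ and $\mu$. Let $X'_m(t)$ be the last point of $V_m$ visited by time $t$, and let $\nu_m$ be the long-run occupation measure of $X'_m$. Since $X'_m\to X'$ uniformly, we have $\nu_m\to\mu$. Let $Q_m(y)$ be the total crossing rate of level $m$ out of $y$. Before $T_o$, the embedded walk from $x\in V_m$ visits $y$ on average $g^o(x,y)Q_m(y)$ times, and a step from $y$ has mean duration $\nu_m(y)/Q_m(y)$. Hence
\begin{align*}
\bE_x\int_0^{T_o}f(X'_m(t))\dd t=\sum_{y\in V_m}g^o(x,y)f(y)\nu_m(y).
\end{align*}
Letting $m\to\infty$, we obtain \eqref{eq: green} for $X'$, with $z=o$ and $x\in V_*$.

Let $u$ belong to the domain of the generator $\cL'$ of $X'$, and put $f=-\cL'u$. Dynkin's formula gives $\mu(f)=0$ and $u=u(o)+G^of$ on $V_*$, hence on $K$. Thus $\cL'\subset\cL$. Both are generators, so they coincide.
\end{proof}

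\subsection{Conclusion} \label{sec: concl}

\begin{proof}[Proof of Theorems \ref{class} and \ref{glt}]
Assume {\bf (A1)}--{\bf (A4)} and (i). By Lemmas \ref{lower} and \ref{upper},
\begin{align*}
e(q^n_w)\ge c\lambda^{|w|},\qquad \limsup_{n\to\infty}\|q^n_w\|\le C_0M\lambda^{|w|}.
\end{align*}
So the sequence $q^n$ is relatively compact for termwise convergence, and each limit point is an $L$-elliptic Markov network over $J$ for some $L$. By Proposition \ref{contr} there is only one such network $q$. Thus $q^n_w\to q_w$ for every $w$. By Proposition \ref{proc}, $X_n$ converges to a regular diffusion with the data $q$ and $\mu$. This diffusion has current $J$, and it is of order $\lambda$ by Lemma \ref{pos}.

We now prove Theorem \ref{class}. The current of a diffusion of order $\lambda$ is stirring by Proposition \ref{nec}. Given a pair $(J,\mu)$ as in the theorem, take strictly positive probabilities $\mu_n$ on $V_n$ converging to $\mu$. For $|w|=n$ take $p_w\ge0$ with flux $J_w$ and $\|p_w\|\le\|J_w\|$. Consider the chain with jump rates
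\begin{align}
\big(p_w(x,y)+\lambda^n\big)/\mu_n(x),\qquad x,y\in B_w .
\label{eq: scheme}
\end{align}
Since $J$ is closed, $\mu_n$ is invariant for this chain, and its current is the truncation of $J$. The first paragraph applies and proves surjectivity.

Two diffusions of order $\lambda$ with the same $(J,\mu)$ have the same crossing rates $q$, by Proposition \ref{contr}. Proposition \ref{proc}, applied to the chains with jump rates $q_w(x,y)/\mu_n(x)$, $|w|=n$, shows that they coincide. This proves Theorem \ref{class}, and with it all the consequences of (i) stated in Theorem \ref{glt}.

Finally assume (ii). By {\bf (J1)}, every subsequence of $J^n$ has a further subsequence converging to some $J$, and the limit in (ii) is then $X_{J,\mu}$. The law of a regular diffusion from one vertex determines its current. Hence $J$ does not depend on the subsequence, and (i) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stone}]
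For each $k$ take the chain \eqref{eq: scheme} for $(J^k,\mu^k)$ at a level $n_k>n_{k-1}$. Choose $n_k$ so large that its law and its invariant measure are within Prokhorov distance $1/k$ of those of $X_{J^k,\mu^k}$. These chains satisfy {\bf (A1)}--{\bf (A4)}, so Theorem \ref{glt} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
By Lemmas \ref{upper} and \ref{lower}, both networks are $L$-elliptic with $L=L(N,M,\kappa)$. The estimate follows from Proposition \ref{contr}.
\end{proof}

\section{Proof of the homogenization theorems} \label{sec: pr hom}

\subsection{Convergent fluxes}

\begin{proof}[Proof of Theorem \ref{hom}]
Fix $k\ge1$ and restrict the rates of $Y_n$ to the cell $2^{n+k}K$. Its two corners other than $0$ have rank $n+k$. By {\bf (W1)}, the net flow entering the cell at one of them equals the net flow leaving at the other, and by {\bf (W3)} it is at most $a\lambda^{-n-k}$. We send this amount back along the side opposite to $0$, by adding it to the rates in the appropriate direction. The resulting finite chain $Y_{n,k}$ preserves the uniform measure, and it can be coupled to agree with $Y_n$ until it reaches that side. Put
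\begin{align*}
X_{n,k}(t)=2^{-n-k}\,Y_{n,k}\big((3\lambda)^{n+k}t\big).
\end{align*}

This is a chain of level $n+k$. Its crossing rates at that level are the rates of $Y_{n,k}$ multiplied by $(3\lambda)^{n+k}/\sharp V_{n+k}$, and $3^m/\sharp V_m\to2/3$. Thus {\bf (A2)}--{\bf (A4)} hold, $\mu$ being the normalized Hausdorff measure. A point of $V_m\setminus V_{m-1}$ comes from a vertex of rank $n+k-m$. By {\bf (W3)}, the flux through it is comparable to $\lambda^m$, apart from a bounded correction due to the added flow. By Lemma \ref{SGstir}, {\bf (A1)} holds with constants independent of $n$ and $k$.

For fixed $k$, the currents converge as $n\to\infty$ to a current determined by $\phi_\infty$. By Theorem \ref{glt}, $X_{n,k}$ converges in law to a regular diffusion $X_{\infty,k}$ determined by $\phi_\infty$.

Let $\sigma_{n,k}$ be the time at which $X_{n,k}$ reaches the side opposite to $0$. We claim that, for every $T>0$,
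\begin{align}
\lim_{k\to\infty}\sup_n\ \mathbb{P}\big(\sigma_{n,k}\le(3\lambda)^{-k}T\big)=0 .
\label{eq: exit}
\end{align}
Indeed, any sequence of pairs $(n,k)$ with $k\to\infty$ has a subsequence along which the currents converge. Along it, $X_{n,k}$ converges in law to a continuous process started from $0$, by Theorem \ref{glt}. Hence the probabilities in \eqref{eq: exit} tend to zero along the subsequence, which proves the claim.

The processes $2^{-n}Y_n((3\lambda)^nt)$ and $2^kX_{n,k}((3\lambda)^{-k}t)$ agree up to time $(3\lambda)^k\sigma_{n,k}$. By \eqref{eq: exit}, the Prokhorov distance between their laws tends to zero as $k\to\infty$, uniformly in $n$. So the former converge in law, and their limit is the limit in law of $2^kX_{\infty,k}((3\lambda)^{-k}\,\cdot)$, which depends only on $\phi_\infty$. It is continuous because the jump sizes tend to zero. It is unbounded because $\sup_n\bE[\sigma_{n,k}]<\infty$ for each $k$, by the bound on $R_n$ in the proof of Proposition \ref{proc}.
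\end{proof}

\subsection{Random circulations}

\begin{proof}[Proof of Corollary \ref{eddies}]
The rates \eqref{eq: eddies} satisfy {\bf (W1)} and {\bf (W2)}. They satisfy {\bf (W3)} by the argument for \eqref{eq: holeflux}, and the constant $a$ is deterministic.

Attach i.i.d.\ variables $\xi_\Delta$, with the given law, to the holes of all sizes $2^k$, $k\in\mathbb{Z}$, of the unbounded gasket $\bigcup_k2^kK$. For a hole $\Delta$ of $\Gamma$ put $\xi^n_\Delta=\xi_{2^{-n}\Delta}$. On an enlarged probability space choose conductances $c^n$ such that $(\xi^n,c^n)$ has the law of the original environment. Let $Y_n$ be the walk in the environment $(\xi^n,c^n)$.

For each $x$, the number $\lambda^n\phi_n(2^nx)$ is the same for all large $n$, and it is a function of $\xi$ alone. By Theorem \ref{hom}, the quenched law of $2^{-n}Y_n((3\lambda)^n\,\cdot)$ converges almost surely to a law which is a function of $\xi$ alone. This quenched law has the same distribution as that of $2^{-n}Y((3\lambda)^n\,\cdot)$, which proves the first assertion. Taking expectations gives the annealed convergence. Comparing the indices $n$ and $n+1$ gives the scaling property.
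\end{proof}

\end{document}
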